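# Optimal patches in critical random hypergraphs: a Brownian area law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldschmidt showed that the number of randomly placed patches needed to identify a giant set in a critical Poisson hypergraph converges, after rescaling, to the depth of the minimum of a Brownian motion with polynomial drift. We determine the number needed when the patches are placed optimally. It is polynomially smaller, and it converges after rescaling to the area of the negative part of the same Brownian path. We also determine exactly when a single vertex can have a giant domain at criticality.

## 1. Introduction

### The model

Let $\beta(t)=\sum_{j\ge2}\beta_jt^j$, with $\beta_j\ge0$ and $\beta'(1)<\infty$. In the Poisson hypergraph $H$ on $V=\{1,\dots,N\}$, each set $e$ of size $j\geq 2$ carries an independent Poisson number $H(e)$ of edges, with mean (or *rate*) $\lambda_j=N\beta_j/\binom Nj$. For $A\subset V$ put
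$$\partial A=\{w\notin A:\ e\setminus A=\{w\}\text{ for some edge }e\}.$$
The set $\langle S\rangle$ *identified* by patches on $S$ is the smallest superset of $S$ with empty boundary. The *domain* of a vertex $v$ is $\langle\{v\}\rangle$.

We study the critical case $\beta_2=1/2$. There is then a unique $k\ge3$ such that
$$\beta_j=\frac1{j(j-1)}\quad(2\le j<k),\qquad \mu:=k(k-1)\beta_k-1\ne0 .$$
Let $W(t)$ be a standard Brownian motion plus $\mu t^{k-1}/(k-1)$, and let $W^-=\max(-W,0)$. Put
$$\alpha=\frac{2k-4}{2k-3},\qquad T=N^\alpha,\qquad P=T^{1/2}=N^{\frac{k-2}{2k-3}},\qquad m=\frac{PT}N=N^{\frac{k-3}{2k-3}}.$$
Let $\phi(t)=\beta'(t)+\log(1-t)$. When $\mu>0$, let $t_0$ be the first positive zero of $\phi$.

Suppose that a patch is placed on a uniformly chosen unidentified vertex whenever identification stops. Let $R_N(n)$ be the number of patches used to identify at least $n$ vertices. The corresponding optimum, and the size of the largest domain, are
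$$M_N(n)=\min\{|S|:|\langle S\rangle|\ge n\},\qquad D_N^{\max}=\max_v|\langle\{v\}\rangle| .$$

### Previous results

Darling and Norris [3] treated linearly many random patches. Darling, Levin and Norris [2] found the limit law of the domain of a fixed vertex. The best result at criticality is Goldschmidt's [5, Theorem 2.1]:

* If $\mu>0$ and $\delta$ is small, then $R_N(\delta N)/P\Rightarrow\sup_{t\ge0}W^-(t)$.
* If $\mu<0$, then $o(N)$ random patches identify $o_p(N)$ vertices, and the domain of a random vertex has size $O_p(T)$.

She also remarks that, when $\mu>0$, a giant domain may in some sense already be present at the critical point.

These results concern random patches. For $M_N$ we know of no earlier bound beyond $1\le M_N\le R_N$. For bootstrap percolation on $G(n,p)$, the order of magnitude of the analogous minimum was found in [4]. In coding theory, patches correspond to inactivations in the decoding of LT codes; see [6].

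### New results

**Theorem 1.** *Let $k\ge4$.*

*(a) For either sign of $\mu$ and every $s>0$,*
$$\Big(\frac{R_N(sT)}P,\ \frac{M_N(sT)}m\Big)\Rightarrow\Big(\sup_{t\le s}W^-(t),\ \int_0^sW^-(t)\,dt\Big).$$

*(b) If $\mu>0$ and $0<\delta<t_0$, then*
$$\Big(\frac{R_N(\delta N)}{N^{(k-2)/(2k-3)}},\ \frac{M_N(\delta N)}{N^{(k-3)/(2k-3)}}\Big)\Rightarrow\Big(\sup_{t\ge0}W^-(t),\ \int_0^\infty W^-(t)\,dt\Big).$$

*(c) In both cases, two independent runs of random patches on the same hypergraph give values of $R_N$ that differ by $o_p(P)$.*

The limits are almost surely positive and finite. For example, when $k=4$ one needs order $N^{2/5}$ random patches, but only order $N^{1/5}$ optimal ones. Part (c) says that the randomness in Goldschmidt's limit comes entirely from the hypergraph.

**Theorem 2.**

*(a) If $k\ge4$, then $\log D_N^{\max}/\log N\to2/3$ in probability, for either sign of $\mu$.*

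*(b) If $k=3$, $\mu>0$ and $0<\delta<t_0$, then $M_N(\delta N)$ is tight and $\liminf_N\mathbb P(D_N^{\max}\ge\delta N)>0$.*

*(c) If $k=3$ and $\mu<0$, then $D_N^{\max}=o_p(N)$.*

Thus a giant domain exists at criticality with non-vanishing probability if and only if $\beta_3>1/6$. A discontinuous phase transition is not sufficient. Also, with high probability no domain of $H$ attains the scales $N^{4/5},N^{6/7},\dots$ of [5]. These scales are reached only through the combined effect of many patches.

### Method

We first show that all explorations of $H$ that use few patches visit the vertices in nearly the same order and have nearly the same walk. For the upper bound on $M_N$, we repeatedly restart the process with just enough random patches, and keep only those that fall just ahead in this order. For the lower bound, we estimate the submodular function "vertices minus edges".

Counting guesses and redundant constraints by areas is an idea from the Maxwell construction of Méasson, Montanari and Urbanke [7]. We also use the exploration walks of [1, 3, 5] and Sellke's threshold construction [8].

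## 2. Explorations

Assume $k\ge4$ unless stated otherwise. In this section only, we allow $T=N^\gamma$ for any fixed $\gamma\in(2/3,\alpha]$, with $P=T^{1/2}$ and $m=PT/N$. Put $\ell=\log N$ and $J=\sqrt{PN}$. Both $m$ and $N/T$ are positive powers of $N$, and
$$J=T/\sqrt m,\qquad PJ/N=\sqrt m,\qquad N/P=T/m .$$

We write $\tilde O(x)$ for $O(x\ell^{O(1)})$. The abbreviation w.v.h.p. means "with probability $1-O(\exp(-c\ell^2))$ for some $c>0$", so polynomially many such events may be intersected. Unless stated otherwise, all times are at most $KT$, for an arbitrary constant $K$. We omit integer parts.

### Rates

Set $\lambda_1=\beta_1=0$. The sets consisting of $j$ given vertices and any subset of a disjoint $n$-set have total rate
$$\psi_j(n)=\sum_{i}\lambda_{i+j}\binom ni=\frac N{(N)_j}\sum_i\beta_{i+j}\,(i+j)_j\,\frac{(n)_i}{(N-j)_i},\tag{1}$$
where $(x)_i$ is the falling factorial. Write $\psi=\psi_1$, and note that $\psi_j(n+1)-\psi_j(n)=\psi_{j+1}(n)$.

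For fixed $j$ and $\delta<1$, termwise comparison gives $N^{j-1}\psi_j(n)=\beta^{(j)}(n/N)+O(1/N)$, uniformly in $n\le\delta N$. Hence, for $n=O(T)$,
$$\begin{gathered}N\psi_2(n)=1+O(T/N),\qquad N^2\psi_3(n)=1+O(T/N),\\ (N-n)\psi_2(n)=1+\mu(n/N)^{k-2}+o(1/P)=1+O(1/P).\end{gathered}\tag{2}$$
Since $J/N\gg1/P$, it follows that
$$(N-u)\psi_2(u-d)\le1-d/(2N)\qquad(J\le d\le u=O(T)).\tag{3}$$

**Lemma 2.1.** *Suppose that the multiplicities of distinct sets are revealed one at a time, and that each set $e$ and a real weight $\theta_e$ are chosen before $H(e)$ is revealed. With probability at least $1-\exp(-y)$, at all times*
$$\sum\theta_eH(e)\le\sum(\exp(\theta_e)-1)\lambda_{|e|}+y .$$
*In particular, suppose that some sets are flagged before being revealed. Let $X$ be their total multiplicity and $\Lambda$ their total rate. For $0<\theta\le1$, with probability at least $1-2\exp(-y)$, at all times*
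$$|X-\Lambda|\le\theta\Lambda+y/\theta.\tag{4}$$
*Inequality (4) also holds for a sum $X$ of adapted indicators and the sum $\Lambda$ of their conditional probabilities.*

*Proof.* Apply the maximal inequality to the exponential supermartingale. For (4), use the weights $\pm\theta$ and $\exp(\pm\theta)-1\le\pm\theta+\theta^2$. ∎

We take $y=\ell^2$ unless another value is specified.

### The walk

Let $E(A)$ be the family of sets $e$ with $|e|\ge2$ and $|e\setminus A|\le1$. An *exploration* $A$ processes distinct vertices $v_1,v_2,\dots$, and may stop. Write $A_n=\{v_1,\dots,v_n\}$. Its next move must be determined by the multiplicities on $E(A_n)$ and by auxiliary randomness independent of $H$. Statements about $A_n$ refer to the event that $A$ lasts at least $n$ steps.

Step $n$ reveals the sets $e$ with $e\setminus A_{n-1}=\{v_n,w\}$ for some $w\notin A_n$. We call $w$ the *head* of $e$. The first edge found with head $w$ is the *tree edge* of $w$. All other edges found are *surplus*. The vertex $v_n$ is a *root* if $v_n\notin\partial A_{n-1}$.

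Let $r^A_n$ and $\sigma^A_n$ count the roots and the surplus edges up to time $n$. Put
$$Z^A_n=|\partial A_n|-r^A_n,\qquad h^A_n=Z^A_n+\sigma^A_n.$$
Then $h^A_n+n$ is the number of edges found by time $n$. If a stopped exploration is continued arbitrarily, the increments of this number are independent Poisson variables with means $(N-n)\psi_2(n-1)$.

We call $A$ *tame* if w.v.h.p. it has $\tilde O(P)$ roots. Two kinds of exploration will be used.

* A *standard* exploration processes boundary vertices first-in first-out, with ties broken by label. When the boundary is empty, it draws a uniform unprocessed vertex.
* The exploration *seeded by $S$* first processes $S$. It then processes boundary vertices first-in first-out, and stops at $\langle S\rangle$.

Fix a standard exploration $C$, and omit the superscript for it. Then $R_N(n)=r_n=1-\min_{i<n}Z_i$.

**Lemma 2.2.** *Statements (a)–(c) hold w.v.h.p., at all times.*

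*(a) Any given exploration satisfies $|h^A_n|\le P\ell^3$ and $|\partial A_n|\le r^A_n+P\ell^3$.*

*(b) If $A$ is tame, then*
$$\sigma^A_{n'}-\sigma^A_n=\tilde O\big(1+(n'-n)P/N\big)\quad(n\le n'),\qquad \sigma^A_n=\frac1N\sum_{i\le n}|\partial A_i|+o(m).$$

*(c) We have $r_n\le2P\ell^3$, so $C$ is tame. Each vertex stays in its boundary for $\tilde O(P)$ steps. Only $\tilde O(1)$ surplus edges found by time $u$ have their head in $\partial C_u$.*

*(d) The process $Z_{tT}/P$ converges in law, locally uniformly, to $W$ if $\gamma=\alpha$, and to standard Brownian motion if $\gamma<\alpha$.*

For $\gamma=\alpha$, part (d) is [5, Theorem 3.1].

*Proof.* Part (a) follows from (2) and from (4) with $\theta=1/P$.

Surplus edges arise in two ways. First, several edges with the same head may be found in one step. A Poisson variable $X$ of mean $O(1/N)$ satisfies $\mathbb E\exp((X-1)^+)=1+O(N^{-2})$, and there are $O(NT)$ pairs of a step and a head. So this contributes at most $\ell^2$ edges w.v.h.p. Second, the head may already lie in the boundary. At step $i$ such sets have total rate $|\partial A_{i-1}\setminus\{v_i\}|\,\psi_2(i-1)$.

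Now (4), with $\theta=1$ and with $\theta=m^{-1/2}$, proves (b). It also gives $\sigma_n\le O(T/N)(r_n+P\ell^3)+O(\ell^2)$. If $v_{n+1}$ is a root of $C$, then $r_n=\sigma_n-h_n$, and the bound on $r_n$ follows.

The waiting time in the queue is at most the length of the queue. So the surplus edges in (c) were found in the last $\tilde O(P)$ steps. Their number is $\tilde O(1)$ by (b), since $P^2\le N$.

Finally, $\sigma_n=\tilde O(m)=o(P)$. Thus (d) follows from (2) and the functional central limit theorem for $h$. ∎

### Comparing explorations

Let $U$ be the state of some exploration at a fixed time $u$. An *exploration given $U$* is defined as above, except that it may also use the multiplicities on $E(U)$. Roots, tree edges and tameness are defined as before.

**Lemma 2.3.** *Let $A$ be an exploration given $U$, and let $J\le d\le u$. With probability at least $1-2\exp(-y)$, for all $n\le u-d$,*
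$$|A_n\setminus U|\le4(r^A_n+|\partial U|)\frac Nd+16y\frac{N^2}{d^2}.$$

*Proof.* Reveal $E(U)$ and then run $A$. Flag the sets outside $E(U)$ whose head is outside $U$. Put $x=|A_n\setminus U|$ and $\theta=d/(4N)$. By (3), the flagged rate up to time $n$ is at most
$$(N-u)\big(\psi(n)-\psi(n-x)\big)\le(1-2\theta)x .$$
Every vertex of $A_n\setminus U$ is a root, lies in $\partial U$, or is the head of a flagged edge. By (4), $x\le r_n^A+|\partial U|+(1-\theta)x+y/\theta$. ∎

Take $U=C_{n+J}$ and $d=J$. If $A$ is tame, possibly given $C_n$, then w.v.h.p.
$$|A_n\setminus C_n|=|C_n\setminus A_n|=\tilde O(J).\tag{5}$$

**Lemma 2.4.** *If $A$ is a tame exploration, then w.v.h.p. $Z^A_n=Z_n+o(P)$ for all $n$. Here $A$ and $C$ may share auxiliary randomness.*

*Proof.* The total rate of $E(B)$ depends only on $|B|$. By (2), it increases by $O(1)$ for each added vertex. Thus $E(A_n)\setminus E(C_n)$ and $E(C_n)\setminus E(A_n)$ have the same rate. Both lie in $E(A_n\cup C_n)$, so (5) shows that this rate is $\tilde O(J)$.

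Each of the two families is the family of new sets revealed when one exploration is run after the other. Applying (4) to both, with $\theta=J^{-1/2}$, gives $h^A_n-h_n=\tilde O(\sqrt J)=o(P)$. Both surpluses are $o(P)$. ∎

Now let $U=C_u$, and let $A$ be tame given $U$. Define $U*A$ by running $C$ for $u$ steps and then processing the vertices of $A$ outside $U$ in order. This is an exploration in the original sense, because $E(U)\cup E(A_n)\subset E(U\cup A_n)$. Its roots after time $u$ are roots of $A$, so it is tame.

Suppose that $A$ makes $\tilde O(P)$ uniform draws from its unprocessed vertices. A draw at step $n$ falls in $\partial(U\cup A_{n-1})$ with conditional probability $\tilde O(P/N)$. Hence, w.v.h.p.,
$$\text{all but }\tilde O(1)\text{ of the drawn vertices outside }U\text{ are roots of }U*A.\tag{6}$$

**Lemma 2.5.** *Let $U=C_u$, and let $A$ be tame given $U$. Put $x=|U\setminus A_n|$ and $j=|A_n\setminus U|$. Let $r'$ count the roots of $U*A$ in $A_n\setminus U$. W.v.h.p., for all $n$,*
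$$r_u+r'+Z_{u+j}=\big|(\partial U\cup\partial A_n)\setminus(U\cup A_n)\big|+\frac{xj}N+o(P).$$

*Proof.* By Lemma 2.4, the left side equals $|\partial(U\cup A_n)|+o(P)$.

Condition on the multiplicities on $E(U)\cup E(A_n)$. Consider one of the $N-O(T)$ vertices $w$ outside $U\cup A_n\cup\partial U\cup\partial A_n$. It lies in $\partial(U\cup A_n)$ exactly when some edge $e\ni w$ has $e\setminus\{w\}$ contained in $U\cup A_n$, but in neither $U$ nor $A_n$. These sets are unrevealed, and they are distinct for distinct $w$. With $i=u-x$, their total rate for each $w$ is
$$\psi(i+x+j)-\psi(i+x)-\psi(i+j)+\psi(i)=(1+O(T/N))\,xj/N^2 .$$
So the number of these additional boundary vertices is binomial with mean $(1+O(T/N))xj/N$. The number is $\tilde O(P)$, since $U*A$ is tame. By (4) with $\theta=P^{-1/2}$, it therefore equals $xj/N+o(P)$. ∎

For $X\subset V$ define
$$f(X)=|X|-\#\{\text{edges contained in }X\}.$$
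This function is submodular: $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$.

**Lemma 2.6 (pruning).** *Let $U=C_u$, and let $A$ be tame given $U$. Suppose that all but $o(m)$ of its roots outside $U$ come from $\tilde O(P)$ uniform draws. Let $G=A_u\cap U$, and let $S_0$ be the set of roots of $A$ in $G$.*

*W.v.h.p., $|U\setminus G|=\tilde O(J)$, and $G\subset\langle S_0\cup S'\rangle$ for some $S'$ of size $o(m)$. If $A$ is an independent standard exploration, then also $f(G)\le|S_0|-\sigma^A_u+o(m)$.*

*Proof.* Put $Y=A_u\setminus U$. By (5), $|Y|=|U\setminus G|=\tilde O(J)$. Let $g$ count the roots of $A$ in $Y$.

Consider the edges contained in $U\cup A_u$ but not in $U$. In the exploration $U*A$, each of them is one of the following:

* the tree edge of a vertex of $Y$;
* a surplus edge found between times $u$ and $u+|Y|$;
* an earlier surplus edge with head in $\partial U$.

By (6) and Lemma 2.2, there are at most $|Y|-g+o(m)$ such edges. Exactly $|Y|-g$ of them are the $A$-tree edges of vertices of $Y$. So only $o(m)$ other edges contained in $A_u$ fail to be contained in $G$.

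Let $S'$ consist of the vertices of $G$ whose $A$-tree edge is not contained in $G$. Then $|S'|=o(m)$, and induction along $A$ gives $G\subset\langle S_0\cup S'\rangle$.

If $A$ is standard, all but $\tilde O(1)$ of its first $\sigma^A_u$ surplus edges are contained in $A_u$. Hence $G$ contains at least $|G|-|S_0|+\sigma^A_u-o(m)$ edges. ∎

## 3. Restarting the process

From now on $T=N^\alpha$. Fix $s,c\ge0$, and put $u=sT$, $U=C_u$ and $j_0=\ell^5J$. A *$\rho$-sample* of a set contains each element independently with probability $1-\exp(-\rho)$. Let $Q(u,c)$ be the union of three independent samples:

* a $(cP/N)$-sample of $V$;
* a $(j_0/N)^2$-sample of $U$;
* a $(j_0/N)$-sample of $\partial U$.

W.v.h.p. their sizes are $cP+o(P)$, $\tilde O(m)$ and $\tilde O(\sqrt m)$. In a seeded exploration, a sample of $V$ is always processed first. We draw its size, and then draw its elements uniformly one at a time, so that (6) applies.

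Put
$$B=\langle Q(u,c)\rangle,\qquad x=|U\setminus B|,\qquad j=|B\setminus U|,\qquad a=|\partial U\setminus B| .$$
We shall show that $B$ recovers almost all of $U$, and can then stop only where the walk has fallen to about $-cP$.

### Thresholds

Condition on the first $u$ steps of $C$. Call the edges on $E(U)$ *known*. They are contained in $U\cup\partial U$. For a set $A$ with $|A\cap U|=p$ and $|A\setminus U|=q$, define
$$\pi_w(A)=\begin{cases}\psi(p+q)-\psi(p),&w\notin U,\\ \psi(p+q)-\psi(p)-q\psi_2(p),&w\in U.\end{cases}$$
For $w\notin A$, this is the total rate of the sets $e\notin E(U)$ with $e\setminus A=\{w\}$. It is increasing in both $p$ and $q$. For $q=O(T)$, (2) gives
$$\pi_w(A)=(1+o(1))\frac qN\quad(w\notin U),\qquad \pi_w(A)=(1+o(1))\frac{q(q-1)}{2N^2}\quad(w\in U).\tag{7}$$

Consider a seeded exploration in which each $w$ is independently a seed with probability $1-\exp(-\rho_w)$. At each step, distinct unreached vertices are the heads of disjoint families of unrevealed sets. The family of $w$ has rate equal to the increase in $\pi_w$.

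By the memoryless property, the exploration therefore has the following representation, as in [8]. Take independent standard exponential variables $\tau_w$. Make $w$ a seed if $\tau_w\le\rho_w$. Otherwise, let $w$ join the queue as soon as either $\tau_w\le\rho_w+\pi_w(A_n)$ or a known edge has $e\setminus A_n=\{w\}$.

Using the same thresholds for two explorations couples them. For each of the two separately, this coupling preserves its joint law with the first $u$ steps of $C$.

**Lemma 3.1.** *Fix $K\ge1$ and let $j_*=\min(\max(j,j_0),KT)$. Then*
$$a+xj_*/N\le r_u+o_p(P).$$

*Proof.* Fix $\eta\in(0,1/4)$. Let $A$ be seeded by an independent $\rho$-sample of $V$, where $\rho=P\ell^4/N$. By (6), applied with $u=0$, it has $(1+o(1))P\ell^4$ roots. By Lemma 2.2, w.v.h.p. it lasts beyond time $u+KT$, and every vertex waits $O(P\ell^4)$ steps in its boundary.

For $j_0/2\le d\le KT$ and $n=u+d$, put
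$$x_d=|U\setminus A_n|,\qquad a_d=|\partial U\setminus(A_n\cup\partial A_n)|,\qquad b_d=|U\cap\partial A_n| .$$
Lemma 2.3, with $A$ run first and $C$ second, gives
$$x_d=O(\ell^4PN/d)=O(d\ell^{-6}).\tag{8}$$

Apply Lemma 2.5. The first term on its right side is $|\partial A_n|-b_d+a_d$. By Lemma 2.4, $|\partial A_n|=r_n^A+Z_n+o(P)$. Also $r'\le r^A_n$, and $Z_{n+x_d}-Z_n=o_p(P)$ by Lemma 2.2(d). Thus, uniformly in $d$,
$$a_d+x_dd/N\le r_u+b_d+o_p(P).$$

For $z\in[j_0,KT]$, sum $b_d$ over $d\in[(1-2\eta)z,(1-\eta)z]$. By (8), only $O(z\ell^{-6})$ vertices contribute, and each contributes $O(P\ell^4)$ times. So each such interval contains a $d$ with $b_d=o(P)$, and hence with
$$a_d+x_dd/N\le r_u+o_p(P).\tag{9}$$
This conclusion is uniform in $z$, and it involves only $A$ and the first $u$ steps of $C$. It therefore remains valid when $A$ and $B$ are constructed from the same thresholds.

In that coupling take $z=j_*$, and choose $d$ satisfying (9). By (8), $|A_n\setminus U|=d+x_d\le(1-\eta/2)j_*$. Let $\rho_w$ be the seed rates of $Q(u,c)$. Since $\rho=o(j_0^2/N^2)$, (7) gives
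$$\rho+\pi_w(A_n)\le\rho_w+\pi_w(B)\qquad(w\in U\cup\partial U).$$
Indeed, the term $\rho_w$ suffices if $j\le j_0$, and the term $\pi_w(B)$ suffices if $j>j_0$.

It follows that every vertex of $U\cup\partial U$ reached by $A$ up to time $n$ belongs to $B$. If it was reached through its threshold, this follows from the last display. If it was reached through a known edge, it follows by induction, since that edge lies in $U\cup\partial U$.

Hence $a\le a_d$ and $x\le x_d$. By (9),
$$a+xj_*/N\le(1-2\eta)^{-1}(r_u+o_p(P)).$$
Since $r_u=O_p(P)$ and $\eta$ is arbitrary, the lemma follows. ∎

**Proposition 3.2.** *We have $x=o_p(T)$. For every fixed $K\geq1$, on the event $j\le KT$,*
$$Z_{u+j}\le-cP+o_p(P).$$

*Proof.* Lemma 3.1 gives $x=O_p(PN/j_0)=o_p(T)$. Apply Lemma 2.5 at the final time of the exploration seeded by $Q(u,c)$. Here $\partial B=\emptyset$, and $r'=cP+o(P)$ by (6). Thus
$$r_u+cP+Z_{u+j}=a+xj/N+o(P).$$
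By Lemma 3.1, the right side is at most $r_u+o_p(P)$. ∎

The next lemma takes the process from scale $T$ to scale $N$.

**Lemma 3.3.** *Let $k\ge3$, $\mu>0$, $0<\delta<t_0$ and $L,\eta>0$. There is a constant $K$ with the following property for all large $N$ and all $u\le N/2$. Let $\Gamma(y)$ count the values at most $y$ among $N-u$ independent standard exponentials. With probability at least $1-\eta$, there are no $0\le i\le u$, $j\ge0$ and $y\ge0$ such that $n=i+j\in[KT,\delta N]$ and*
$$u-i\le LN/P,\qquad y\ge\psi(n)+\log(1-i/N)-LP/N,\qquad\Gamma(y)\le j .$$

*Proof.* Let $g(y)=\mathbb E\Gamma(y)=(N-u)(1-\mathrm e^{-y})$. The process $\mathrm e^y(\Gamma-g)$ is a martingale, and $\Gamma/g$ is a reverse martingale. Apply Doob's inequality to the first on $\{g\le T\}$ and to the second on $\{g\ge T\}$. For a suitable $L'=L'(\eta)$, with probability at least $1-\eta$,
$$\Gamma(y)\ge(1-L'/P)g(y)-L'P\quad\text{for all }y .$$

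Suppose that $i,j,y$ as in the statement exist. Since $N-u\ge(1-2L/P)(N-i)$ and $n\ge P^2$, we obtain
$$(N-i)(1-\mathrm e^{-y})-j\le c_1n/P,$$
where $c_1$ depends only on $L$ and $L'$. On the other hand,
$$(N-i)\mathrm e^{-y}\le(N-n)\exp\big(-\phi(n/N)+(L+o(1))P/N\big).$$
We have $\phi(t)\ge c_2t^{k-1}$ on $[0,\delta]$ for some $c_2>0$, and $(T/N)^{k-1}=P/N$. So, for large $K$,
$$(N-i)(1-\mathrm e^{-y})-j\ge c_3N(n/N)^{k-1}\ge c_3K^{k-2}n/P,$$
with $c_3>0$ independent of $K$. This is a contradiction when $K$ is large. ∎

## 4. The upper bound

Put
$$I_N(s)=\frac1{PT}\sum_{n\le sT}Z_n^- .$$

**Proposition 4.1.** *For every $s>0$, we have $M_N(sT)/m\le I_N(s)+o_p(1)$. If $\mu>0$ and $0<\delta<t_0$, then for every $\eta>0$,*
$$\lim_{s\to\infty}\limsup_{N\to\infty}\mathbb P\big(M_N(\delta N)/m>I_N(s)+\eta\big)=0 .$$

*Proof.* Fix $\varepsilon>0$ and a positive integer $q$, and put $u_i=isT/q$. Let $c_i$ be the least multiple of $\varepsilon$ that is at least
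$$\varepsilon+\max_{u_{i-1}\le n\le u_i}Z_n^-/P .$$
Sample the sets $Q(u_{i-1},c)$, for $1\le i\le q$ and $c\in\varepsilon\mathbb N$, independently given $H$ and $C$. Let $Q_i=Q(u_{i-1},c_i)$. Each $c_i$ is tight and takes values in a fixed lattice, so results proved for each fixed $c$ apply to $Q_i$.

Let $A^i$ be seeded by $Q_i$. If it stopped before time $u_i$, Proposition 3.2 would give $Z_n\le-c_iP+o_p(P)$ for some $n\in[u_{i-1},u_i+o_p(T)]$. By the choice of $c_i$ and Lemma 2.2(d), this has probability $o(1)$.

Put $G_0=\emptyset$ and $G_i=A^i_{u_i}\cap C_{u_i}$. Lemma 2.6 gives
$$|C_{u_i}\setminus G_i|=\tilde O(J),\qquad G_i\subset\big\langle(Q_i\cap C_{u_i})\cup S_i'\big\rangle,\qquad|S_i'|=o(m).$$
Define
$$S=\bigcup_{i=1}^q\Big(\big((Q_i\cap C_{u_i})\setminus G_{i-1}\big)\cup S'_i\Big).$$
By induction, $G_i\subset\langle S\rangle$ for every $i$. So $|\langle S\rangle|\ge sT-o(T)$.

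Given $H$, $C$ and the earlier stages, $|(Q_i\cap C_{u_i})\setminus G_{i-1}|$ is a sum of independent indicators. Its mean is at most
$$\frac{c_iP}N\big(u_i-u_{i-1}+\tilde O(J)\big)+\tilde O\Big(\frac{Jj_0^2}{N^2}+\frac{Pj_0}N\Big)=\frac{c_is}q\,m+o_p(m).$$
Therefore $|S|/m\le\sum_ic_is/q+o_p(1)$. By Lemma 2.2(d), this Riemann sum approximates $I_N(s)$ in probability as $N\to\infty$, then $q\to\infty$ and $\varepsilon\to0$. Applying the construction with a value slightly larger than $s$ proves the first claim.

For the second claim, add to $S$ the set $Q(sT,0)\setminus G_q$, using fresh samples. By the same calculation, this costs $o_p(m)$ patches. The enlarged set identifies $B=\langle Q(sT,0)\rangle$.

Fix $\eta'>0$. For all large $s$, we have $\inf_{t\ge s}W(t)>1$ with probability greater than $1-\eta'$. Proposition 3.2 then shows that $\limsup_N\mathbb P(|B|\le KT)\le\eta'$ for every fixed $K$.

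If $|B|\ge(s+1)T$, then $j\ge T$. In that case Lemma 3.1 with $K=1$ gives $x\le LN/P$, except with probability $\eta'$, for a suitable $L=L(s,\eta')$. Put $i=u-x$ and $y=\psi(i+j)-\psi(i)$. In the threshold representation, $B$ contains every $w\notin U$ with $\tau_w\le y$, so $\Gamma(y)\le j$. Moreover, $\psi(i)=-\log(1-i/N)+O(P/N)$.

Lemma 3.3 therefore applies after increasing $L$. It excludes $KT\le|B|\le\delta N$ for large $K$, except with a further probability $\eta'$. Thus $|B|>\delta N$ with probability at least $1-3\eta'-o(1)$. ∎

## 5. The lower bound

Put $\Delta=T/\ell$ and $\kappa=\lceil m^{2/3}\rceil$, and define
$$F(t)=-\frac1N\sum_{n\le t}Z_n .$$
We shall show that, up to $o_p(m)$, $F(t)$ is the least value of $f$ on the relevant sets of size about $t$. We first need a bound on the density of edges outside $C_u$.

Let $u_1\le u-\Delta$. The *trace* of an edge $e\not\subset C_u$ is $e\setminus C_u$. Traces are counted with multiplicity, except that we keep only one copy of each singleton. A trace is *ordinary* if $|e\setminus C_u|=|e\setminus C_{u_1}|=2$, and *special* otherwise.

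**Lemma 5.1.** *Let $\xi$ be deterministic, with $m\le\xi=\tilde O(m)$. W.v.h.p., every family of traces whose special members have total size at most $\xi$ has fewer than $n+\kappa$ members, where $n$ is the size of its union.*

*Proof.* Take a minimal counterexample. It has exactly $n+\kappa$ members, and each of its $n$ vertices lies in at least two members. None of its connected components is a cycle of ordinary traces. Condition on the first $u$ steps of $C$, and put $N'=N-u$.

*Step 1: $n=\tilde O(P)$.* The ordinary traces form a Poisson graph on $N'$ vertices, with rate $\psi_2(u_1)$ for each pair. By (3) and a first moment bound, w.v.h.p. this graph has no path of length $\ell^2N/\Delta$.

Let $\deg$ denote the degree in the graph of ordinary members of the counterexample. Call a vertex a *junction* if it lies in a special member or has $\deg\ge3$. All other vertices have $\deg=2$. We have $\sum_v(\deg v-2)\le2\kappa$, and the negative terms sum to at least $-2\xi$. So both the number of junctions and their total degree are $O(\xi)$.

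The remaining vertices lie on $O(\xi)$ paths attached to junctions. Hence $n=O(\xi\ell^2N/\Delta)=\tilde O(P)$.

*Step 2: counting small families.* For $j\ge2$, the multiplicities of the traces of size $j$ are independent Poisson variables with mean $\psi_j(u)=:j!\,b_jN'^{\,1-j}$. By (2), $2b_2=1+O(1/P)$. By (1) and $(i+j)_j\le j!\,2^{i+j}$, we have $b_j=O(4^j)$ uniformly in $j\le N/2$.

The singleton traces are the points of $\partial C_u$. By symmetry, we may replace this set by an independent uniform set of the same size. Put $b_1=|\partial C_u|/N'=\tilde O(P/N)$.

Consider families on $n$ vertices with minimum degree at least two and with $n_j$ members of size $j$, where $\sum n_j=n+\kappa$. Put $d=\sum jn_j=2n+g$. Then
$$0\le g=2\kappa+\sum_j(j-2)n_j .$$
The expected number of these families is at most
$$\frac{N'^{\,n}}{n!}\prod_j\frac{(b_jN'^{\,1-j})^{n_j}}{n_j!}\cdot d!\,[z^d](\mathrm e^z-1-z)^n .\tag{10}$$
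The last factor counts the assignments of the $d$ incidences to vertices that use every vertex at least twice.

We have $\mathrm e^z-1-z\le z^2\mathrm e^z/2$ for $z>0$, and $d!\le4^nn!^2d^{\,g}$. So the last factor is at most $2^nn!^2(d/z)^g\mathrm e^{nz}$ for every $z>0$. Choose $\omega=\sqrt{n/N'}$ and $z=d/(\omega N')$, so that $nz=d\omega$. Then (10) is at most
$$2^nn!\,n^\kappa\prod_j\frac{(b_j\mathrm e^{j\omega}\omega^{j-2})^{n_j}}{n_j!}.$$
By the multinomial theorem, the sum over all $(n_j)$ is at most
$$2^{-\kappa}\Big(2\sum_{j\le n}b_j\mathrm e^{j\omega}\omega^{j-2}\Big)^{n+\kappa}\le2^{-\kappa}(1+\zeta)^{n+\kappa},\qquad\zeta=O\Big(\frac1P+\omega+\frac{b_1}\omega\Big).$$
For $1\le n=\tilde O(P)$, we have $\zeta=o(1)$ and $n\zeta=\tilde O(\sqrt m)=o(\kappa)$. Summing over these $n$ completes the proof. ∎

Let $C'$ and $C''$ be further standard explorations, with $C,C',C''$ independent given $H$. Let $A^S$ be the exploration seeded by $S$, with the seeds taken in increasing order. If it stops before time $t$, put $A^S_t=\langle S\rangle$.

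There are $\exp(O(m\ell^2))$ sets $S$ with $|S|\le m\ell$. By taking $y=m\ell^3$, we can apply Lemmas 2.1 and 2.3 to all of them simultaneously. In particular, w.v.h.p. all these sets satisfy
$$|A^S_t\setminus C'_{t+\Delta}|=\tilde O\Big(\frac{PN}T+\frac{mN^2}{T^2}\Big)=\tilde O(N/P)=o(\Delta).\tag{11}$$

**Proposition 5.2.** *Fix $s>0$ and put $t=sT$. Let $X$ be a set determined by $(H,C',C'')$, with $|X|\ge t-o_p(T)$. Suppose that, with probability $1-o(1)$, we have $X\subset C'_t\cup A^S_t$ for some $S$ with $|S|\le m\ell$. Then*
$$f(X)\ge F(t)-o_p(m).$$

*Proof.* We begin with estimates that hold simultaneously for all $S$ with $|S|\le m\ell$. Put
$$D=C'_t\cup A^S_t,\qquad u_1=t+3\Delta,\qquad Y=D\setminus C_{u_1}.$$
The set $D$ is the final state of the exploration $C'_t*A^S$, where $A^S$ is stopped at time $t$. This exploration has $\tilde O(P)$ roots, and $|D|\le t+2\Delta$ by (11). Lemma 2.3 gives $|Y|=\tilde O(N/P)$.

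Run this exploration after revealing $E(C_{u_1})$. Give weight $|e|$ to each set it reveals that has $|e\setminus C_{u_1}|\ge3$, and weight zero to the others. A set of positive weight has at least two vertices in $Y$ and at most one outside $D$. By the termwise formula in (1), the sum over these sets satisfies
$$\sum\exp(|e|)\lambda_{|e|}\le N|Y|^2\sum_i\mathrm e^{i+3}\lambda_{i+3}\binom{|D|}i=O(|Y|^2/N)=\tilde O(N/T).$$
Since $k\ge4$, we have $N/T\le m$. By Lemma 2.1, the edges contained in $D$ with at least three vertices outside $C_{u_1}$ have total size $\tilde O(m)$.

Each vertex stays in the boundary of $C$ for $\tilde O(P)$ steps. So there is a time $u\in[t+4\Delta,t+5\Delta]$, depending on $S$, with
$$|Y\cap\partial C_u|=\tilde O(|Y|P/\Delta)=\tilde O(m).$$
For this $u$, the special traces of edges contained in $D$ have total size $\tilde O(m)$.

Lemma 5.1 holds simultaneously for all $u$ in this interval. By Lemma 2.2(c), only $\tilde O(1)$ repeated singletons were discarded. Applying the lemma to the traces of the edges contained in $X$ gives
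$$f(X)\ge f(X\cap C_u)-\kappa-\tilde O(1).$$
Every edge contained in $X\cap C_u$ is either surplus for $C$ or the tree edge of a vertex of $X\cap C_u$. Consequently,
$$f(X)\ge\#\{\text{roots of }C\text{ in }X\cap C_t\}-\sigma_{t+5\Delta}-o(m).\tag{12}$$

Given $(H,C',C'')$ and the past of $C$, a root drawn at time $n$ lies in $X$ with probability at least $(|X|-n)/N$. Apply (4) with $\theta=m^{-1/2}$ and $y=\ell^2$, and recall that $r_t=O_p(P)$. The first term in (12) is then at least
$$\frac1N\sum_{\text{root times }n\le t}(t-n)-o_p(m)=\frac1N\sum_{n\le t}r_n-o_p(m).$$
By Lemma 2.2,
$$\sigma_{t+5\Delta}=\frac1N\sum_{n\le t}(Z_n+r_n)+o_p(m).$$
Subtracting proves the proposition. ∎

This bound is attained.

**Lemma 5.3.** *For $t=sT$, the set $G(t)=C'_t\cap C''_t$ satisfies $|G(t)|=t-o_p(T)$ and $f(G(t))\le F(t)+o_p(m)$.*

*Proof.* Apply Lemma 2.6 with $U=C''_t$ and $A=C'$. Given $H$, $C''$ and the past of $C'$, a root of $C'$ drawn at time $n\le t$ lies in $C''_t$ with probability at most $|C''_t\setminus C'_{n-1}|/(N-t)$. By (5), the numerator is $t-n+\tilde O(J)$. Hence
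$$|S_0|\le\frac1N\sum_{n\le t}r_n^{C'}+o_p(m).$$
Subtract $\sigma_t^{C'}$, and use Lemmas 2.2(b) and 2.4. ∎

**Proposition 5.4.** *For every $s>0$, we have $M_N(sT)/m\ge I_N(s)-o_p(1)$.*

*Proof.* Choose an optimal set $S$ as a function of $H$. By Proposition 4.1, $|S|\le m\ell$ with probability $1-o(1)$. Fix $q$, and for $1\le i\le q$ put
$$t_i=isT/q,\qquad F_i=F(t_i),\qquad X_i=A^S_{t_i},\qquad G_i=G(t_i),\qquad B_i=X_i\cup G_i .$$
Put $B_0=S$. For any set $B\supset S$,
$$f(B\cup X_i)\le f(B).\tag{13}$$
To see this, add the vertices of $X_i\setminus B$ in order. Each brings its tree edge with it.

We bound $f(B_i)$ in two ways. First, (11) and Lemma 5.3 give $|X_i\cap G_i|=t_i-o_p(T)$. So Proposition 5.2 applies to $(B_{i-1}\cup X_i)\cap G_i$ at time $t_i$. By submodularity, (13) and Lemma 5.3,
$$\begin{aligned}f(B_i)&\le f(B_{i-1}\cup X_i)+f(G_i)-f\big((B_{i-1}\cup X_i)\cap G_i\big)\\&\le f(B_{i-1})+o_p(m).\end{aligned}$$

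Second, let $i\ge2$. The set $B_{i-1}\cap G_i$ contains $G_{i-1}$, so Proposition 5.2 applies to it at time $t_{i-1}$. Thus
$$\begin{aligned}f(B_i)\le f(B_{i-1}\cup G_i)&\le f(B_{i-1})+f(G_i)-f(B_{i-1}\cap G_i)\\&\le f(B_{i-1})+F_i-F_{i-1}+o_p(m).\end{aligned}$$

Use the better of the two bounds at each step, and apply Proposition 5.2 to $B_q$. Since $f(B_0)\le|S|$, we get
$$F_q-o_p(m)\le f(B_q)\le|S|-\sum_{i=2}^q(F_i-F_{i-1})^-+o_p(m).$$
Rearranging,
$$|S|\ge F_1+\sum_{i=2}^q(F_i-F_{i-1})^+-o_p(m).$$
By Lemma 2.2(d), the right side divided by $m$ approximates $I_N(s)$ in probability as $N\to\infty$ and then $q\to\infty$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Propositions 4.1 and 5.4 give $M_N(sT)/m=I_N(s)+o_p(1)$. Also $R_N(n)=1-\min_{i<n}Z_i$. Part (a) follows from Lemma 2.2(d) and the continuous mapping theorem.

For (b), use the threshold representation of $C$ with $U=\emptyset$, drawing the roots independently of the thresholds. If $\partial C_n=\emptyset$, then $\Gamma(\psi(n))\le n$. Lemma 3.3 with $u=i=0$ therefore gives
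$$\lim_{s\to\infty}\limsup_{N\to\infty}\mathbb P\big(R_N(\delta N)\ne R_N(sT)\big)=0.\tag{14}$$
Now let $s\to\infty$ in (a), using (14), the inequality $M_N(\delta N)\ge M_N(sT)$ and the second claim of Proposition 4.1.

Part (c) follows from Lemma 2.4, applied to a second standard exploration, together with (14). ∎

### Proof of Theorem 2

**(a)** The 2-edges form a critical random graph. By [1], its largest component has size of order $N^{2/3}$ in probability. This gives the lower bound.

For the upper bound, use Section 2 with $T=N^\gamma$, where $2/3<\gamma<\alpha$. The exploration seeded by a single vertex is tame, and its walk is always at least $-1$. Lemma 2.4 holds simultaneously for all $N$ of these explorations. So, w.v.h.p., the event $D_N^{\max}\ge T$ implies $\min_{n\le T}Z_n\ge-o(P)$. This has probability $o(1)$, since Brownian motion almost surely takes negative values on $[0,1]$.

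**(b)** Here $T=N/P=N^{2/3}$. Fix $\eta\in(0,1)$, take $K$ from Lemma 3.3 with $L=1$, and put $u=(K+1)T$. Run a standard exploration of the 2-edges alone for $u$ steps, and call its state $U$. By [1], or by [5, Theorem 3.1] with $\beta(t)=t^2/2$, its rescaled walk converges to a process $W_0$, which is a standard Brownian motion minus $t^2/2$. Roots occur only when the walk is at its running minimum.

Call a set $S\subset U$, chosen from this exploration, *good* if the explored graph components that meet it cover $i\ge u-T$ vertices of $U$. We make two observations.

* With positive probability, $\min_{[1,K+1]}W_0>\min_{[0,1]}W_0$. Hence a good singleton exists with probability bounded away from zero.
* The times at which $W_0$ is at its running minimum form a closed null set. Divide $[0,K+1]$ into $q$ equal closed intervals. For large $q$, with probability greater than $1-\eta$, those meeting this set have total length less than $1$. This is an open condition on the path. Each root-free block of the exploration lies in one component. So a good set of size at most $q$ exists with probability at least $1-\eta-o(1)$.

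Given a good set, start from the $i$ covered vertices. Identify only vertices outside $U$, using only sets not yet revealed. When $j$ vertices have been added, each remaining vertex outside $U$ has been exposed to total rate $y=\psi(i+j)-i\lambda_2$. In the threshold representation, the final value of $j$ therefore satisfies $\Gamma(y)\le j$.

We have $i\lambda_2=i/(N-1)\le-\log(1-i/N)+1/N$ and $i\ge KT$. By Lemma 3.3, $i+j>\delta N$ with conditional probability at least $1-\eta$. Together with the two observations, this proves both claims.

**(c)** Fix a small $\delta>0$ and put $n=\delta N$. Since $(1-t)\beta''(t)=1+\mu t+O(t^2)$ and $\mu<0$, the number of edges found in $n$ steps of any exploration is Poisson with mean at most $(1-c)n$, for some $c=c(\delta)>0$. If the domain of $v$ has at least $n$ vertices, the exploration seeded by $v$ finds at least $n-1$ edges in $n$ steps. This has probability exponentially small in $N$. A union bound over $v$ completes the proof. ∎

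## References

1. D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997), 812–854.
2. R. W. R. Darling, D. A. Levin and J. R. Norris, Continuous and discontinuous phase transitions in hypergraph processes, arXiv:math/0312451.
3. R. W. R. Darling and J. R. Norris, Structure of large random hypergraphs, *Ann. Appl. Probab.* 15 (2005), 125–152.
4. U. Feige, M. Krivelevich and D. Reichman, Contagious sets in random graphs, *Ann. Appl. Probab.* 27 (2017), 2675–2697.
5. C. Goldschmidt, Critical random hypergraphs: the emergence of a giant set of identifiable vertices, *Ann. Probab.* 33 (2005), 1573–1600.
6. F. Lázaro, G. Liva and G. Bauch, Inactivation decoding of LT and Raptor codes: analysis and code design, arXiv:1706.05814.
7. C. Méasson, A. Montanari and R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, arXiv:cs/0506083.
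8. T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, *J. Appl. Probab.* 20 (1983), 390–394.
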